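\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\H}{\mathsf{H}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RH}{\mathsf{RH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof that the tautological ring of $\Mb_{g,n}$ is rarely Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Canning's theorem that the Gorenstein property fails for $\R^*(\Mb_{g,n})$ and $\RH^*(\Mb_{g,n})$ whenever $g\geq 2$ and $2g+n\geq 24$. A class in the Gorenstein kernel is obtained by multiplying Mumford's relation in genus $2$ by a bielliptic cycle. The genus $2$ case, due to Petersen--Tommasi and Petersen, is reproved along the way. We use neither local systems on $\mathcal{A}_2$ nor the intersection theory of admissible covers.
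\end{abstract}

\maketitle

\section{Introduction}
Let $\R^*(\Mb_{g,n})\subset \CH^*(\Mb_{g,n})$ be the tautological ring of the moduli stack of stable $n$-pointed curves of genus $g$, and let $\RH^*(\Mb_{g,n})\subset \H^*(\Mb_{g,n})$ be its image in cohomology. We work over $\mathbb{C}$ and with rational coefficients. Integration identifies the top degree part of either ring with $\qq$ \cite{GraberVakil}, and the ring is called Gorenstein if the resulting pairing is nondegenerate. In cohomology, the obstruction is the \emph{Gorenstein kernel}
\[
\K_{g,n}=\Big\{\alpha\in \RH^*(\Mb_{g,n}) : \int_{\Mb_{g,n}}\alpha\cdot\gamma=0 \text{ for all } \gamma\in \RH^*(\Mb_{g,n})\Big\}.
\]
The rings were once expected to be Gorenstein for all $g$ and $n$ \cite{Pan3questions}, as they are in genus $0$ and $1$ \cite{Keel,Petersengenusone}. Petersen and Tommasi \cite{PetersenTommasi} found the first counterexample in genus $2$, and Petersen \cite{Petersen} showed that $\K_{2,n}\neq 0$ exactly when $n\geq 20$. Canning \cite{Canning} extended the failure to every higher genus. We give a new proof of his result.

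\begin{thm}[Canning]\label{thm:main}
If $g\geq 2$ and $2g+n\geq 24$, then $\K_{g,n}\neq 0$. Consequently, the Gorenstein property fails for both $\RH^*(\Mb_{g,n})$ and $\R^*(\Mb_{g,n})$.
\end{thm}
\noindent The statement in Chow follows from the first assertion, as in \cite[Corollary 2.5]{PetersenTommasi}: a lift to $\R^*(\Mb_{g,n})$ of a nonzero element of $\K_{g,n}$ is nonzero and pairs to zero with every tautological class.

The proof in \cite{Canning} has two substantial ingredients. The first is the description of the even cohomology of $\Mb_{2,20}$ in \cite{PetersenTommasi,Petersen}, which rests on the cohomology of local systems on the moduli space $\mathcal{A}_2$ of abelian surfaces, including Harder's work on Eisenstein cohomology. It supplies a class in $\K_{2,20}$ by duality. The second is the pullback of the bielliptic cycle from $\Mb_{12}$ to $\Mb_{2,20}$, computed from the excess intersection formula of Schmitt and van Zelm \cite{SvZ} by a case analysis of graphs with involution.

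We need neither ingredient. The first is replaced by the following observation. The Jacobian of a bielliptic curve of genus $2$ is isogenous to a product of elliptic curves, so the Hodge class $\lambda$ vanishes on the bielliptic locus of compact type. By Mumford's relation $10\lambda=\delta_0+2\delta_1$, the product of $\delta_1$ with the bielliptic cycle on $\Mb_{2,20}$ therefore comes from $\Mb_{1,22}$, and so is tautological in cohomology. The odd K\"unneth components of this product give a class $\alpha\in\K_{2,20}$. Because $\alpha$ is given by a formula on $\Mb_{1,11}\times\Mb_{1,11}$, the second ingredient can be dropped as well. To see that the pushforwards of $\alpha$ are nonzero, we only have to examine involutions of curves with two smooth components. The only cohomology computations that we quote are in genus $0$ and $1$ (Theorem \ref{thm:genusone}), and these are also inputs to \cite{PetersenTommasi,Petersen}.

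Section \ref{sec:reduction} contains formal reductions. In Section \ref{sec:class}, we construct $\alpha$ and deduce the cases $2g+n=24$ from a pullback formula, which is proved in Section \ref{sec:pullback}. Section \ref{sec:large} treats all $g>12$ in one step.

\begin{rem}
Several ideas below come from earlier work. Gluing a class from $\Mb_{2,20}$ into $\Mb_{12}$ and detecting it with the bielliptic cycle is Canning's strategy, and the reductions of Section \ref{sec:reduction} are also in \cite{Canning}. That bielliptic cycles restrict to the diagonal of $\M_{1,11}\times\M_{1,11}$, and that the boundary of this product can be ignored, is due to Graber--Pandharipande \cite[Lemmas 2 and 3]{GraberPandharipande} and van Zelm \cite[Lemmas 7 and 8]{vanZelm}. We include direct proofs. The passage to compact type by means of $\Mb_{1,22}$ appears in \cite{Petersen}, and the vanishing of $\lambda$ in Lemma \ref{lem:lambda} is well known. Section \ref{sec:large} is a variant of the elliptic tail argument in \cite[Section 2]{Canning}, credited there to Schmitt. The absence of separating nodes is exploited in a similar way in \cite[Section 7]{CKPPPS}. The new step is the proof of Proposition \ref{prop:kernel} from Mumford's relation. The statement of that proposition also follows from \cite[Theorem B]{PetersenTommasi}.
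\end{rem}

\begin{rem}
Explicit combinations of boundary strata of $\Mb_{2,14+2m}$ that pair to zero with all tautological classes are constructed in \cite[Section 2]{CKPPPS} by a calculation with stable graphs. Our construction is independent of that one. For the failure of the Gorenstein property on $\M_{g,n}^{\ct}$ and on $\M_{25}$, see \cite{Petersen,CLSGorenstein} and \cite{Pixton}.
\end{rem}

\section{Reduction to the cases $2g+n=24$ and $n=0$}\label{sec:reduction}
Tautological classes are preserved by pushforward along gluing and forgetful maps and by pullback along forgetful maps. The pullback of a tautological class along a gluing map lies in the tensor product of the tautological rings of the factors \cite[Proposition 1 and Appendix A]{GraberPandharipande}.

\begin{lem}\label{lem:formal}
Let $\alpha\in \K_{g,n}$.
\begin{enumerate}
\item The pushforward of $\alpha$ along a map gluing two markings lies in $\K_{g+1,n-2}$. If $\beta\in\RH^*(\Mb_{h,m})$, the pushforward of $\alpha\otimes\beta$ along a map joining the two curves lies in $\K_{g+h,n+m-2}$.
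\item If $\alpha\neq 0$, then its pullback along the forgetful map $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ is a nonzero element of $\K_{g,n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
By the facts just recalled, all three classes are tautological, and the projection formula shows that they pair to zero with tautological classes. The nonvanishing in (2) follows from $\pi_*(\psi_{n+1}\cdot\pi^*\alpha)=(2g-2+n)\alpha$.
\end{proof}

By part (2), Theorem \ref{thm:main} will follow once we know that $\K_{g,24-2g}\neq 0$ for $2\leq g\leq 12$ and that $\K_{g,0}\neq 0$ for $g>12$.

\section{Cohomology in genus $1$ and bielliptic cycles}\label{sec:class}
\subsection{Cohomology in genus $1$}
We use the following results of Keel \cite{Keel}, Getzler \cite{Getzler} (see also \cite[Section 4.1]{GraberPandharipande}), and Petersen \cite[Corollary 1.2]{Petersengenusone}.

\begin{thm}[Keel, Getzler, Petersen]\label{thm:genusone}\leavevmode
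\begin{enumerate}
\item There is no odd cohomology on $\Mb_{0,n}$ for any $n$, or on $\Mb_{1,n}$ for $n\leq 10$.
\item The odd cohomology of $\Mb_{1,11}$ is $\H^{11}(\Mb_{1,11})\cong\qq^2$.
\item The even cohomology of $\Mb_{1,n}$ is tautological for every $n$.
\end{enumerate}
\end{thm}

A cohomology class $\gamma$ of even degree on a product of two moduli spaces of stable curves decomposes as
\[
\gamma=\gamma^{\ev}+\gamma^{\odd}\in(\H^{\ev}\otimes\H^{\ev})\oplus(\H^{\odd}\otimes\H^{\odd}),
\]
and the two summands of this direct sum are orthogonal for the intersection pairing. When $\gamma$ is a Chow class, the notation refers to its image in cohomology. Set
\[
X=\Mb_{1,11}\times\Mb_{1,11},\qquad X^\circ=\M_{1,11}\times\M_{1,11},\qquad \theta=[\Delta]^{\odd}\in\H^{22}(X),
\]
where $\Delta$ is the diagonal. If $s,t$ is a basis of $\H^{11}(\Mb_{1,11})$ with $\int s\cdot t=1$, then the K\"unneth formula for the diagonal gives $\theta=\pm(s\otimes t-t\otimes s)$. Hence $\int_X\theta^2=-2$.

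\begin{lem}\label{lem:interior}
For $\gamma\in\CH^*(X)$, the class $\gamma^{\odd}$ depends only on the restriction of $\gamma$ to $\CH^*(X^\circ)$.
\end{lem}
\begin{proof}
Suppose the restriction is zero. By excision, $\gamma$ is a sum of pushforwards of algebraic classes from spaces $D\times\Mb_{1,11}$ and $\Mb_{1,11}\times D$, where $D$ is $\Mb_{0,13}$ or $\Mb_{1,k}\times\Mb_{0,13-k}$ with $k\leq 10$. By Theorem \ref{thm:genusone}(1), $D$ has no odd cohomology. These classes therefore lie in $\H^{\ev}\otimes\H^{\ev}$, and so do their pushforwards.
\end{proof}

\subsection{Bielliptic cycles}
Label the markings of $\Mb_{2,20}$ by $P=\{x_1,y_1,\dots,x_{10},y_{10}\}$. For $g=2$ and $g=12$, consider pairs $(C,\sigma)$, where $C$ is a curve in $\Mb_{g,24-2g}$ and $\sigma$ is an involution of $C$. When $g=2$, we require that $\sigma(x_i)=y_i$ for all $i$. The stack of such pairs is finite over $\Mb_{g,24-2g}$, because isomorphism schemes of stable pointed curves are finite. The arithmetic genus of $C/\sigma$ is $\dim\H^1(C,\mathcal{O}_C)^{\sigma}$, which is the rank of a direct summand of a vector bundle and so is locally constant.

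Let $\Bb_g$ be the closure in this stack of the locus where $C$ is smooth and $C/\sigma$ has genus $1$. Then $C/\sigma$ has arithmetic genus $1$ at every point of $\Bb_g$. Up to finitely many choices, a smooth pair amounts to a genus $1$ curve with $2g-2$ branch points and $12-g$ further points. Thus $\Bb_g$ has pure dimension $g+10$, and its fundamental class pushes forward to an effective cycle
\[
b_g\in\CH^{11}(\Mb_{g,24-2g}).
\]
We write $\lambda$ for the first Chern class of the Hodge bundle.

\begin{lem}\label{lem:lambda}
The class $\lambda\cdot b_2$ restricts to zero in the Chow ring of the compact type locus $\M_{2,20}^{\ct}$.
\end{lem}
\begin{proof}
Over the compact type part of $\Bb_2$, the Jacobian of $C$ is an abelian scheme $J$ with an action of $\sigma$. In characteristic zero, the fixed subgroup schemes of the involutions $\sigma$ and $-\sigma$ are smooth and proper over the base. Their identity components $E_+$ and $E_-$ are thus abelian schemes, whose Lie algebras are the two eigenbundles of $\sigma$ on $\Lie J$. The fibers of $\Lie J$ are the spaces $\H^1(C,\mathcal{O}_C)$, so both eigenbundles have rank $1$. Hence $E_\pm$ are families of smooth elliptic curves, and the Hodge bundle is $(\Lie E_+)^\vee\oplus(\Lie E_-)^\vee$. The discriminant trivializes the twelfth power of each summand. So $\lambda$ vanishes on the compact type part of $\Bb_2$, and the projection formula gives the result.
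\end{proof}

\subsection{A class in the Gorenstein kernel}
For each subset $I\subset P$, let
\[
\iota_I:\Mb_{1,I\cup\{\bullet\}}\times\Mb_{1,(P\smallsetminus I)\cup\{\bullet\}}\to\Mb_{2,20}
\]
be the gluing map. Mumford's relation $10\lambda=\delta_0+2\delta_1$ in $\CH^1(\Mb_2)$ \cite[Part III]{Mumford} pulls back to
\begin{equation}\label{eq:mumford}
10\lambda=\delta_0+\sum_{I\subset P}\iota_{I*}1\in\CH^1(\Mb_{2,20}).
\end{equation}
Here $\delta_0$ is the class of the divisor $\Mb_{2,20}\smallsetminus\M_{2,20}^{\ct}$, and the factor $2$ is absorbed because $I$ and $P\smallsetminus I$ define the same divisor.

\begin{prop}\label{prop:kernel}
The class
\[
\alpha=\sum_{I\subset P}\iota_{I*}\big((\iota_I^*b_2)^{\odd}\big)\in\H^{24}(\Mb_{2,20})
\]
lies in $\K_{2,20}$.
\end{prop}
\begin{proof}
Multiplying \eqref{eq:mumford} by $b_2$ gives
\[
\alpha=(10\lambda-\delta_0)\cdot b_2-\sum_{I\subset P}\iota_{I*}\big((\iota_I^*b_2)^{\ev}\big).
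\]
By Lemma \ref{lem:lambda}, the Chow class $(10\lambda-\delta_0)\cdot b_2$ vanishes on $\M_{2,20}^{\ct}$. By excision, it is the pushforward of an algebraic class along the gluing map $\Mb_{1,22}\to\Mb_{2,20}$, so it is tautological in cohomology by Theorem \ref{thm:genusone}(3). The same theorem shows that each $(\iota_I^*b_2)^{\ev}$ lies in $\RH^*\otimes\RH^*$. Hence $\alpha$ is tautological.

If $\gamma\in\RH^*(\Mb_{2,20})$, then $\iota_I^*\gamma$ lies in $\RH^*\otimes\RH^*\subset\H^{\ev}\otimes\H^{\ev}$, so it is orthogonal to $(\iota_I^*b_2)^{\odd}$. By the projection formula, $\int\alpha\cdot\gamma=0$.
\end{proof}

By Theorem \ref{thm:genusone}(1), only the subsets with $|I|=10$ contribute to $\alpha$. For these, we identify the domain of $\iota_I$ with $X$ by listing the markings on each factor in the order inherited from $P$, with $\bullet$ last. Call $I$ a \emph{transversal} if it contains exactly one of $x_i,y_i$ for every $i$. Let
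\[
\varphi:\Mb_{2,20}\to\Mb_{12}\qquad\text{and}\qquad\xi:X\to\Mb_{12}
\]
be the map gluing each $x_i$ to $y_i$ and the map joining two curves along their $11$ pairs of corresponding markings. Then $\varphi\circ\iota_I=\xi$ for every transversal $I$. In Section \ref{sec:pullback}, we show that
\begin{equation}\label{eq:pullback}
(\xi^*b_{12})^{\odd}=c\,\theta,\qquad
(\iota_I^*b_2)^{\odd}=\begin{cases}c_I\,\theta&\text{if $I$ is a transversal,}\\ 0&\text{otherwise,}\end{cases}
\end{equation}
where $c$ and the $c_I$ are positive rational numbers.

Granting \eqref{eq:pullback}, we have $\varphi_*\alpha=(\sum c_I)\,\xi_*\theta$, where the sum runs over the transversals, and
\begin{equation}\label{eq:number}
\int_{\Mb_{12}}\xi_*\theta\cdot b_{12}=\int_X\theta\cdot\xi^*b_{12}=c\int_X\theta^2=-2c.
\end{equation}
Thus $\varphi_*\alpha\neq 0$. For $2\leq g\leq 12$, the map $\varphi$ factors through the map $\Mb_{2,20}\to\Mb_{g,24-2g}$ gluing the first $g-2$ pairs. The pushforward of $\alpha$ to $\Mb_{g,24-2g}$ is therefore nonzero, and it lies in $\K_{g,24-2g}$ by Lemma \ref{lem:formal}(1). This settles the cases $2g+n=24$.

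\section{Pulling back $b_2$ and $b_{12}$: proof of equation \eqref{eq:pullback}}\label{sec:pullback}
Let $f:X\to\Mb_{g,24-2g}$ be either $\xi$, with $g=12$, or a map $\iota_I$ with $|I|=10$ and $g=2$.

\begin{lem}\label{lem:preimage}
The preimage in $X^\circ$ of the support of $b_g$ is empty if $f=\iota_I$ and $I$ is not a transversal. In the other cases, it is the diagonal of $X^\circ$ as a set.
\end{lem}
\begin{proof}
Let $C=E\cup E'$ be the image under $f$ of a point of $X^\circ$, so that $E$ and $E'$ are smooth of genus $1$. Suppose that $(C,\sigma)\in\Bb_g$.

Assume first that $\sigma$ preserves $E$ and $E'$. If $g=12$, the $11$ nodes form at least $6$ orbits. Then $C/\sigma$ has two components meeting in at least $6$ points, so its arithmetic genus is at least $5$. If $g=2$, then on each component $\sigma$ fixes the node and moves the markings. Then $C/\sigma$ is a union of two smooth rational curves meeting at one node, so its arithmetic genus is $0$. Both conclusions are impossible.

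Hence $\sigma$ exchanges $E$ and $E'$, which for $g=2$ forces $I$ to be a transversal. The quotient $C/\sigma$ has normalization $E$, and it has one node for each pair of distinct nodes of $C$ exchanged by $\sigma$. Since its arithmetic genus is $1$, every node of $C$ is fixed. So $\sigma:E\to E'$ is an isomorphism of $11$-pointed curves, and our point lies on the diagonal.

Conversely, let $f$ be $\xi$, or $\iota_I$ for a transversal $I$, and take a point of the diagonal. Let $\sigma$ exchange the two identical components of $C$, so that $C/\sigma\cong E$. We must smooth the pair $(C,\sigma)$. The involution acts on the base of the universal deformation of the unpointed stable curve $C$. Its fixed locus is smooth, and is tangent to the space of invariant first order deformations. The space of all first order deformations surjects equivariantly onto the space of smoothing parameters of the nodes. On the latter $\sigma$ acts trivially, because it acts on each local smoothing $uv=\epsilon$ by exchanging $u$ and $v$. So the invariant deformations surject onto it too, and a general point of the fixed locus is a smooth curve with an involution. The quotient has genus $1$ by local constancy. When $g=2$, we also extend each $x_i$ to a section and put $y_i=\sigma(x_i)$. Thus $(C,\sigma)\in\Bb_g$.
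\end{proof}

\begin{proof}[Proof of equation \eqref{eq:pullback}]
If the preimage in Lemma \ref{lem:preimage} is empty, then $f^*b_g$ vanishes on $X^\circ$. Otherwise, the preimage is irreducible of the expected codimension $11$. The gluing map $f$ is \'etale locally a closed embedding of smooth varieties, $b_g$ is effective, and proper intersections have positive multiplicities \cite[Proposition 7.1]{Fulton}. So $f^*b_g$ agrees on $X^\circ$ with a positive multiple of $[\Delta]$. In both cases, Lemma \ref{lem:interior} gives the stated value of $(f^*b_g)^{\odd}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for $g>12$}\label{sec:large}
It remains to show that $\K_{g,0}\neq 0$ when $g=12+h$ with $h\geq 1$. We attach a one-parameter family of tails of genus $h$ to the curves used above.

Modify $\varphi$ and $\xi$ by inserting a rational bridge with one marking at the node formed by the first pair of points. This gives gluing maps $\varphi':\Mb_{2,20}\to\Mb_{12,1}$ and $\xi':X\to\Mb_{12,1}$, and $\pi\circ\xi'=\xi$ for the forgetful map $\pi:\Mb_{12,1}\to\Mb_{12}$. The bridge has an automorphism exchanging its two ends and fixing the marking, so $\varphi'\circ\iota_I=\xi'$ for every transversal $I$. Hence $\xi'_*\theta$ is a positive multiple of $\varphi'_*\alpha$, and it lies in $\K_{12,1}$ by Lemma \ref{lem:formal}(1).

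Define a complete curve $j:Y\to\Mb_{h,1}$ as follows. If $h=1$, take $Y=\Mb_{1,1}$. If $h\geq 2$, let the marking move along a fixed smooth curve $Y$ of genus $h$. The cohomology class $j_*1$ is tautological, since it is either $1$ or the pullback of a top degree class on $\Mb_h$. The number $d=\int_Yj^*\psi_1$ equals $\frac{1}{24}$ or $2h-2$, so it is nonzero. Let
\[
\eta:\Mb_{12,1}\times\Mb_{h,1}\to\Mb_g
\]
be the gluing map, and put $F=\eta\circ(\xi'\times j):X\times Y\to\Mb_g$. By Lemma \ref{lem:formal}(1),
\[
\beta=F_*(\theta\otimes 1)=\eta_*(\xi'_*\theta\otimes j_*1)\in\K_{g,0}.
\]
We show that $\beta\neq 0$ by pairing it with $\gamma=\eta_*(\pi^*b_{12}\otimes 1)\in\CH^{12}(\Mb_g)$.

Let $U\subset\Mb_g$ be the open substack of curves with at most one separating node. The curves in $\xi'(X^\circ)$ and in $j(Y)$ have no separating nodes, so $F(X^\circ\times Y)\subset U$. Over $U$, the map $\eta$ is an isomorphism onto a smooth divisor if $h\neq 12$. If $h=12$, it is an \'etale double cover of such a divisor, and the covering involution exchanges the factors. The normal bundle has first Chern class $-\psi_1\otimes 1-1\otimes\psi_1$. On $\eta^{-1}(U)$, the self-intersection formula therefore reads
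\[
\eta^*\gamma=-(\psi_1\otimes 1+1\otimes\psi_1)\cdot
\begin{cases}
\pi^*b_{12}\otimes 1& \text{if } h\neq 12,\\
\pi^*b_{12}\otimes 1+1\otimes\pi^*b_{12}& \text{if } h=12.
\end{cases}
\]
The extra term for $h=12$ vanishes on $X\times Y$, because $Y$ is a curve and $b_{12}$ has codimension $11$. So, for every $h$,
\[
F^*\gamma=-(\xi'^*\psi_1\cdot\xi^*b_{12})\otimes 1-\xi^*b_{12}\otimes j^*\psi_1\quad\text{in }\CH^*(X^\circ\times Y).
\]
Pushing forward along the projection $p:X\times Y\to X$ kills the first term, and we find that $p_*F^*\gamma=-d\,\xi^*b_{12}$ on $X^\circ$. By Lemma \ref{lem:interior}, these two classes have the same odd part on $X$. Equation \eqref{eq:number} now gives
\[
\int_{\Mb_g}\beta\cdot\gamma=\int_X\theta\cdot p_*F^*\gamma=-d\int_X\theta\cdot\xi^*b_{12}=2cd\neq 0.
\]
Hence $\K_{g,0}\neq 0$, which completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
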